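\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\title[Lattices generated by three or four complex reflections]
{Complex hyperbolic lattices generated by three or four complex reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex hyperbolic triangle groups, Lattices, Arithmeticity. 51M10, 22E40}

\begin{document}

\begin{abstract}
We prove that, up to conjugacy, only finitely many lattices in $\PU$ of bounded
non-arithmeticity index are generated by three complex reflections. In particular,
only finitely many arithmetic lattices are. Nothing is assumed about the orders of
the reflections, the position of their mirrors or the type of any word in them.
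The number three is sharp: a single non-arithmetic commensurability class contains
infinitely many lattices generated by four complex reflections.
\end{abstract}

\maketitle

\section{Introduction}

Groups generated by three complex reflections are the main source of non-arithmetic
lattices in $\PU$. Mostow \cite{mos1} found the first examples in this way. Deraux,
Parker and Paupert \cite{dpp1,dpp2} brought the number of known commensurability
classes to twenty-two, and Yu \cite{yu} has recently added another by a different
method. Lattices generated by three complex involutions were found by Deraux
\cite{der1} and Thompson \cite{tho}. It is natural to ask how many lattices arise
from three complex reflections.

Once the orders of $R_1$, $R_2$, $R_3$ are fixed, the group depends on four real
parameters. The usual approach is to require that enough short words have finite
order, and then to solve a trigonometric Diophantine equation. In this way Liao and
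Parker \cite{lp} showed that a discrete $(p_1,p_2,p_3;p_4)$-triangle group with
$3\le p_1\le p_2\le p_3\le p_4$ and with $R_1R_2R_3$ elliptic is the Deraux lattice,
a Thompson group or a normal subgroup of a Livn\'e lattice. This approach gives no
information when the short words are loxodromic. In the other direction,
Gongopadhyay and Pratoussevitch \cite{gp} have determined when three complex
involutions generate a discrete free product.

Here we impose no condition on any word. We call a discrete subgroup of $\PU$
\emph{full} if its limit set is all of $\partial\mathbf H^2_{\mathbb C}$. Lattices
and their infinite normal subgroups are full, so all the exceptional groups in
\cite{lp} are full. For a lattice $\Lambda$, let $d(\Lambda)$ be the degree of its
adjoint trace field. Let $\nu(\Lambda)$ be its \emph{non-arithmeticity index}
\cite{dpp2}, the number of its non-trivial Galois conjugates that are unbounded.
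Thus $\nu(\Lambda)<d(\Lambda)$, and $\Lambda$ is arithmetic exactly when
$\nu(\Lambda)=0$. We prove:

\begin{thm}\label{main}
For each $n\ge0$ there are only finitely many conjugacy classes of full subgroups
of $\PU$ that are generated by three complex reflections and are contained in some
lattice $\Lambda$ with $\nu(\Lambda)\le n$.
\end{thm}

\begin{cor}
Up to conjugacy, three complex reflections generate only finitely many arithmetic
lattices, only finitely many lattices whose trace field has a given degree, and
only finitely many lattices in each commensurability class.
\end{cor}

This is the complex hyperbolic counterpart of the finiteness theorems for Fuchsian
triangle groups due to Takeuchi \cite{tak}, in the arithmetic case, and to Nugent
and Voight \cite{nv}. Those groups are rigid, whereas ours vary in continuous
families. For Fuchsian groups a bound on the number of unbounded conjugates is
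necessary. We have not been able to decide whether it is necessary in $\PU$.
Theorem~\ref{main} shows that an infinite family of lattices generated by three
complex reflections must have unbounded non-arithmeticity index. Along the way we
obtain the following inequality, which holds without such a bound.

\begin{thm}\label{degree}
There is an absolute constant $C$ such that $d(\Lambda)\le C(\nu(\Lambda)+1)$
whenever the lattice $\Lambda$ contains a full group generated by three complex
reflections.
\end{thm}

For triangle groups in the usual sense we do not need fullness. The next result
applies to all complex hyperbolic $(p_1,p_2,p_3)$-triangle groups at once, and to
their higher-order analogues.

\begin{thm}\label{triangles}
For each $n\ge0$ there are only finitely many conjugacy classes of Zariski dense
groups that lie in a lattice $\Lambda$ with $\nu(\Lambda)\le n$ and are generated by
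complex reflections $R_1$, $R_2$, $R_3$ for which no $R_iR_j$ is loxodromic.
\end{thm}

Finally, Theorem~\ref{main} fails if one more generator is allowed.

\begin{thm}\label{four}
For every $m\ge1$, Mostow's non-arithmetic lattice $\Gamma(6,1/6)$ has a subgroup
of index $m^2$ generated by four complex reflections, of orders $4$, $4$, $6$, $6$.
\end{thm}

Several of our ideas come from earlier work. Combining short generators with
arithmetic information is the strategy of Biringer and Souto \cite{bs} for
hyperbolic $3$-manifolds. The reduction of generators in Section~\ref{sec pair} is
in the spirit of Kapovich and Weidmann \cite{kw}. For arithmetic lattices,
Proposition~\ref{margulis} is the arithmetic Margulis lemma of Fr\k{a}czyk, Hurtado
and Raimbault \cite{fhr}. We extend it by bounding Galois conjugates with the
Schwarz lemma, as Schmutz Schaller and Wolfart \cite{sw} did for Fuchsian groups.
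Theorem~\ref{four} uses a forgetful map of the kind studied by Deraux \cite{der2}.
Stover \cite{sto} used maps with finitely generated kernel to produce lattices with
boundedly many generators.

Section~\ref{sec background} collects the background and Section~\ref{sec outline}
outlines the argument. The arithmetic estimates are in Section~\ref{sec arith}.
Theorems~\ref{triangles}, \ref{degree}, \ref{main} and~\ref{four} are proved in
Sections~\ref{sec pair}, \ref{sec degree}, \ref{sec bounded} and~\ref{sec four}
respectively.

\section{Background}\label{sec background}

General references for this section are \cite{gol} and \cite{bh}.

\subsection{Complex hyperbolic space}
Write $X=\mathbf H^2_{\mathbb C}$, and let $\rho$ be the Bergman metric, with
curvature between $-1$ and $-1/4$. The \emph{displacement} of $g\in\PU$ at $x$ is
$|g|_x=\rho(x,gx)$. It is a convex, $2$-Lipschitz function of $x$. A discrete group
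is \emph{$r$-small} if it is generated by elements whose displacements at some one
point are all at most $r$.

A \emph{complex reflection} is a non-trivial element that fixes a complex geodesic,
its \emph{mirror}, pointwise. An element that fixes two points of $X$, or a point
of $X$ and a point of $\partial X$, is trivial or a complex reflection. If $R$ has
mirror $M$ and rotation angle $\theta\in(0,2\pi)$, then the distance formula gives
\begin{equation}\label{disp}
\sinh\bigl(|R|_x/2\bigr)=\sin(\theta/2)\,\sinh\rho(x,M).
\end{equation}
We call $R$ \emph{minimal} if $\theta=2\pi/p$ for an integer $p$. In that case every
non-trivial power of $R$ moves each point at least as far as $R$ does.

We use the following standard consequences of negative curvature. All convex sets
are closed and non-empty.
\begin{enumerate}
\item[(H1)] Nearest point projection onto a convex set $Y$ does not increase
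distances, and it commutes with isometries preserving $Y$. If $\rho(x,x')$ is
bounded and $\rho(x,Y)\to\infty$, then the distance between the projections of $x$
and $x'$ tends to zero, uniformly in $Y$.
\item[(H2)] Two convex sets at positive distance are joined by a unique shortest
segment, their \emph{bridge}. An isometry preserving both sets fixes the bridge
pointwise.
\item[(H3)] There is $\delta\ge1$ such that each side of a triangle lies within
$\delta$ of the union of the other two, and such that the following holds. Let
$c:\mathbb R\to X$ be a unit speed geodesic, and let $c(\pi(y))$ be the projection
of $y$ to it. If $\pi(y')\le t\le\pi(y)$ and $\pi(y)-\pi(y')\ge\delta$, then
$[y',y]$ passes within $\delta$ of $c(t)$.
\item[(H4)] There is $m_0\ge2$ with the following property. If a broken geodesic
has segments of length at least $m_0$ and angles at least $\pi/2$, then its
endpoints are at least half its length apart, and it lies at uniformly bounded
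Hausdorff distance from the geodesic joining them.
\end{enumerate}
If a complex reflection of finite order with mirror $N$ preserves a convex set $Y$,
then the projection of $Y$ to $N$ lies in $Y$. Indeed, the projection of a point is
the circumcentre of its orbit.

In horospherical coordinates $(\zeta,v,u)\in\mathbb C\times\mathbb R\times\mathbb R_+$
based at $\xi\in\partial X$, the horospheres at $\xi$ are the level sets of the
\emph{height} $u$. The complex geodesics through $\xi$ are the level sets of $\zeta$.
An element preserving these horospheres acts on $\zeta$ by a Euclidean motion. It
commutes with the vertical translations $v\mapsto v+\tau$, and on each level set of
$\zeta$ its displacement tends to zero as $u\to\infty$.

A finitely generated elementary discrete group is finite, or is \emph{axial} (it
contains a loxodromic element and preserves its axis), or is \emph{parabolic} (it
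contains a parabolic element and preserves the horoballs at its fixed point). By a
\emph{core} of the group we mean, respectively, a fixed point, the axis, or one of
these horoballs. In a discrete group, no loxodromic element fixes a parabolic fixed
point. A full group fixes no point of $X\cup\partial X$ and preserves no proper
totally geodesic subspace, so it is Zariski dense.

\begin{lem}[Shimizu's lemma; see \cite{par}]\label{shimizu}
Suppose a discrete group contains a non-trivial vertical translation $T$ at $\xi$.
There is $s>0$, depending only on $T$, with the following property. Let $g$ be an
element not fixing $\xi$, and let $\zeta_\pm$ be the $\zeta$-coordinate of
$g^{\pm1}(\xi)$. Then $g$ maps the complement of
$\{|\zeta-\zeta_-|\le s,\ u\le s^2\}$ into $\{|\zeta-\zeta_+|\le s,\ u\le s^2\}$.
\end{lem}

Here $s$ is the usual upper bound for the radii of isometric spheres. If $\xi$ is a
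parabolic fixed point of a lattice, then its stabiliser acts on the $\zeta$-plane as
a crystallographic group. The rotations in that group have order $1$, $2$, $3$, $4$
or $6$.

\subsection{Lattices and their Galois conjugates}
Let $\Lambda<\PU$ be a lattice and let $k=\mathbb Q(\tr\Ad\Lambda)$. This is a number
field, of degree $d(\Lambda)$, and in a suitable basis
$\Ad\Lambda\subset\mathrm{GL}(8,k)$. The index $\nu(\Lambda)$ counts the embeddings
$\sigma\ne\mathrm{id}$ of $k$ for which $(\Ad\Lambda)^\sigma$ is unbounded. If
$\tilde g\in\mathrm U(2,1)$ lifts $g$, then $\tr\Ad g=|\tr\tilde g|^2-1$.

We use two deep results. The first rests on work of Simpson and of Esnault and
Groechenig.

\begin{thm}[Baldi--Ullmo {\cite[Theorem 1.3.1]{bu}}; see also \cite{bfms}]\label{BU}
The field $k$ is totally real. The basis may be chosen so that
$\Ad\Lambda_0\subset\mathrm{GL}(8,\mathcal O_k)$ for a torsion-free subgroup
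$\Lambda_0$ of finite index. For every embedding $\sigma$, the local system
$\Ad^\sigma$ on $\Lambda_0\backslash X$ underlies a polarised complex variation of
Hodge structure.
\end{thm}

For a finite set $F\subset\mathrm{GL}(8,k)$ containing the identity, put
$$
h(F)=\frac1{[k:\mathbb Q]}\sum_v[k_v:\mathbb Q_v]\,\log^+\max_{g\in F}\|g\|_v,
\qquad \hat h(F)=\lim_{j\to\infty}\frac{h(F^j)}j,
$$
where $v$ runs over the places of $k$.

\begin{thm}[Breuillard \cite{bre}]\label{gap}
There is $\varepsilon>0$, independent of $k$ and $F$, such that
$\hat h(F)>\varepsilon$ whenever $\langle F\rangle$ is not virtually solvable.
\end{thm}

\section{Outline of the proof of Theorem~\ref{main}}\label{sec outline}

Let $\Gamma\le\Lambda$ be full and generated by three complex reflections. We look
for generators that have bounded displacement at a common point.
Section~\ref{sec arith} shows that, when $d(\Lambda)$ is bounded, there are only
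finitely many such triples up to conjugacy. In each step below, if the desired bound
fails then a ping-pong argument shows that $\Gamma$ is not full.

\emph{Step 1: A short pair.} After a change of generators, $R_1$ and $R_2$ have
universally bounded displacement at a common point (Proposition~\ref{pair}).

\emph{Step 2: Bounding the degree.} The group $\langle R_1,R_2\rangle$ may be
elementary, and may contain elements of very large order. We show that $\Gamma$
nevertheless has a non-elementary $r_1$-small subgroup, for an absolute constant
$r_1$ (Proposition~\ref{nonelem}). This bounds $d(\Lambda)$ in terms of
$\nu(\Lambda)$.

\emph{Step 3: The third generator.} Now $\langle R_1,R_2\rangle$ belongs to a finite
list of groups, each elementary or acting on a complex geodesic as a finitely
generated Fuchsian group. We use this to bring $R_3$ close to $R_1$ and $R_2$
(Proposition~\ref{triple}).

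Step 3 has no analogue for four generators, since three of them may already generate
a full group of infinite covolume. This is what happens in Section~\ref{sec four}.

\section{Short elements in a lattice}\label{sec arith}

\begin{lem}\label{growth}
There is an absolute constant $\kappa$ with the following property. For every
lattice $\Lambda$, embedding $\sigma$ and point $x\in X$, there is $b$ such that
$\|(\Ad g)^\sigma\|\le b\,e^{\kappa|g|_x}$ for all $g\in\Lambda$.
\end{lem}

\begin{proof}
Lift the variation in Theorem~\ref{BU} to $X$ and give it the Hodge metric. The flat
connection is $\nabla+\vartheta+\vartheta^*$, where $\nabla$ is unitary and the Higgs
field $\vartheta$ is holomorphic and nilpotent. On a complex geodesic write
$\vartheta=\Theta\,dz$. Where $\Theta\ne0$, the curvature formula for the Hodge
metric gives
$$
\partial_z\partial_{\bar z}\log\|\Theta\|^2
\ \ge\ \frac{\|[\Theta,\Theta^*]\|^2}{\|\Theta\|^2}\ \ge\ c\,\|\Theta\|^2 .
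$$
Here $c>0$ is absolute, because the nilpotent $8\times8$ matrices of norm one form a
compact set containing no normal matrix. By the Ahlfors--Schwarz lemma, the norm of
$\vartheta$ with respect to $\rho$ is bounded by an absolute constant.

Any two points lie on a complex geodesic. Hence the logarithm of the Hodge norm of a
non-zero flat section is $\kappa$-Lipschitz on $X$, with $\kappa$ absolute. As the
Hodge metric is $\Lambda_0$-equivariant, the inequality follows for $g\in\Lambda_0$.
Increasing $b$ accounts for the finitely many cosets of $\Lambda_0$.
\end{proof}

\begin{prop}\label{margulis}
If $\Lambda$ has a non-elementary $r$-small subgroup, then
$d(\Lambda)\le\kappa r\,(\nu(\Lambda)+1)/\varepsilon$.
\end{prop}

\begin{proof}
For a suitable $x$, the finite set $F=\{\Ad g:g\in\Lambda,\ |g|_x\le r\}$ generates a
group that is not virtually solvable. The finite places contribute to $h(F^j)$ an
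amount bounded independently of $j$, since $\Lambda$ is a finite union of cosets of
$\Lambda_0$. So do the embeddings at which $\Ad\Lambda$ is bounded. By
Lemma~\ref{growth}, each of the other $\nu(\Lambda)+1$ embeddings contributes at most
$\kappa rj/d(\Lambda)$ plus a constant. Now apply Theorem~\ref{gap}.
\end{proof}

\begin{lem}\label{finite}
Fix $d$ and $r$, and let $\Lambda$ range over all lattices with $d(\Lambda)\le d$.
\begin{enumerate}
\item[(a)] The number $\tr\Ad g$ takes finitely many values on the elements
$g\in\Lambda$ that move some point by at most $r$.
\item[(b)] Orders of elliptic elements are bounded, and translation lengths of
loxodromic elements are bounded away from zero.
\item[(c)] Up to conjugacy in $\PU$, there are finitely many pairs of complex
reflections in $\Lambda$ with distinct mirrors and displacement at most $r$ at a
common point.
\item[(d)] Up to conjugacy in $\PU$, there are finitely many triples of complex
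reflections in $\Lambda$ that generate a Zariski dense group and have displacement
at most $r$ at a common point.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A power of $g$ lies in $\Lambda_0$, so the eigenvalues of $\Ad g$ are algebraic
integers. Lemma~\ref{growth}, applied to the powers of $g$, bounds the eigenvalues of
each $(\Ad g)^\sigma$ by $e^{\kappa r}$. So the trace is an algebraic integer of
degree at most $d$ whose conjugates are bounded.

(b) Apply (a) to $g,\dots,g^8$. There are then finitely many characteristic
polynomials of $\Ad g$ among elements that move some point by at most $1$.

(c) Such a pair is determined up to conjugacy by its rotation factors $t$, $t'$ and
by $q=|\langle\mathbf n,\mathbf n'\rangle|^2$, where $\mathbf n$, $\mathbf n'$ are
unit polar vectors. By (b), $t$ and $t'$ take finitely many values. The product has
a lift with trace $t+t'+1+(t-1)(t'-1)q$. So by (a), $q$ takes finitely many values.

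(d) The traces of all words in three $8\times8$ matrices are determined by the
traces of words of bounded length \cite{pro}. By (a), the triples therefore give
finitely many adjoint characters. These representations are absolutely irreducible,
so two with the same character are conjugate in $\mathrm{GL}(8,\mathbb R)$. By
Zariski density the conjugating matrix induces an automorphism of $\PU$. The outer
automorphism group of $\PU$ is finite.
\end{proof}

\section{Finding a short pair}\label{sec pair}

In Sections~\ref{sec pp} and~\ref{sec red}, $\Gamma$ is any discrete subgroup of
$\PU$.

\subsection{Ping-pong lemmas}\label{sec pp}

\begin{lem}\label{pingpong}
Suppose $\Gamma$ is generated by an elementary subgroup $P$ and a family of
subgroups $G_i$ that is permuted by conjugation by $P$. Let $X_i\subset X$ be
pairwise disjoint sets with $g(X\setminus X_i)\subset X_i$ for all
$g\in G_i\setminus P$. Suppose that $\Omega=X\setminus\bigcup X_i$ is $P$-invariant
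and contains all points of $X$ sufficiently near some point of $\partial X$. Then
$\Gamma$ is not full.
\end{lem}

\begin{proof}
Write $\gamma\in\Gamma\setminus P$ as $g_1\cdots g_mp$, with $g_j\in G_{i_j}$,
$p\in P$ and $m$ least. Then $m\ge1$, no $g_j$ lies in $P$, and $i_j\ne i_{j+1}$.
Hence $\gamma\Omega\subset X_{i_1}$. So for $o\in\Omega$ we have
$\Gamma o\cap\Omega=Po$, which accumulates at no more than two boundary points.
\end{proof}

Put $K=4\delta+1$ and $K_1=2K+1$.

\begin{lem}\label{bridge}
Suppose $\Gamma=\langle A,B\rangle$ is full, where $A$ and $B$ preserve convex sets
$Y_A$ and $Y_B$ at positive distance. Let $z$ be a point of the bridge at distance
at least $K$ from both ends. Then $|g|_z\le K$ for some
$g\in(A\cup B)\setminus(A\cap B)$.
\end{lem}

\begin{proof}
Extend the bridge to a geodesic $c$ with $c(0)\in Y_A$ and $z=c(t+1/2)$. Let $\pi$ be
as in (H3). By the first variation formula, $\pi\le0$ on $Y_A$. Suppose
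$\pi(y)\ge t$. Consider the ray that starts at the projection of $y$ to $Y_A$ and
passes through $y$, and let $y_t$ be its point at distance $t$ from $Y_A$. By (H3)
the ray passes within $\delta$ of $c(t)$. Since $\rho(c(t),Y_A)=t$, we obtain
$\rho(y_t,c(t))\le2\delta$.

The map $y\mapsto y_t$ commutes with $A$. So if $g\in A$ and both $y$ and $gy$ lie in
$\{\pi\ge t\}$, then $|g|_{c(t)}\le4\delta$, and hence $|g|_z\le K$. The same
argument applies to $B$ and $\{\pi\le t+1\}$.

If the conclusion failed, Lemma~\ref{pingpong} would therefore apply to $A$ and $B$,
with the sets $\{\pi<t\}$ and $\{\pi>t+1\}$ and with $P=A\cap B$. Indeed, $P$ fixes
$c$ pointwise, and $\{t\le\pi\le t+1\}$ contains all points near the end of a ray
perpendicular to $c$ at $z$. This contradicts fullness.
\end{proof}

\begin{lem}\label{one}
Suppose $\Gamma=\langle A,R\rangle$ is full, where $R$ is a minimal complex
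reflection and $A$ preserves a convex set $Y$. Then there is a point $x$ with
$|R|_x\le K_1$ such that either $\rho(x,Y)\le K_1$, or $|g|_x\le K_1$ for some
non-trivial $g\in A$.
\end{lem}

\begin{proof}
Let $M$ be the mirror of $R$. If $\rho(Y,M)\le2K$, take a suitable $x\in M$.
Otherwise let $c:[0,\ell]\to X$ be the bridge from $Y$ to $M$. If
$|R|_{c(K)}\le K_1$, take $x=c(K)$. If not, then since $|R|_{c(\ell-K)}\le2K$ there
is $x=c(t)$ with $K<t<\ell-K$ and $|R|_x=K_1$. Every non-trivial power of $R$ moves
$x$ by more than $K$. So Lemma~\ref{bridge}, with $B=\langle R\rangle$, provides $g$.
\end{proof}

\subsection{Changing the generators}\label{sec red}
Define
$$
m(R,R')=\inf_{x\in X}\max\bigl(|R|_x,|R'|_x\bigr).
$$
In this subsection $O(1)$ denotes a quantity bounded by an absolute constant.

\begin{lem}\label{far}
Let $R_1$, $R_2$ be minimal complex reflections with $m=m(R_1,R_2)\ge m_0$, and let
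$A=\langle R_1,R_2\rangle$.
\begin{enumerate}
\item[(a)] Every cyclically reduced word in
$\langle R_1\rangle*\langle R_2\rangle$ with at least two syllables has translation
length at least $m$.
\item[(b)] There is an $A$-invariant convex set $Y$, at each point of which some
$aR_ja^{-1}$ with $a\in A$ has displacement at most $m+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
As $m>0$, the mirrors are ultraparallel. Let $L$ be their common perpendicular
complex geodesic, meeting them at $o_1$ and $o_2$. Choose $y\in[o_1,o_2]$ with
$|R_1|_y=|R_2|_y$. Every point is at least as far as $y$ from one of the two mirrors,
so this common value is $m$.

Let $g$ be a non-trivial power of $R_j$, rotating $L$ through $\pm\theta$ with
$0<\theta\le\pi$. Then $|g|_y\ge m$. The angle $\beta$ at $y$ between $o_j$ and $gy$
satisfies
$$
\cot\beta=\cosh\rho(y,o_j)\tan(\theta/2)\ge\sinh(|g|_y/2)>1 .
$$
So for a reduced word $g_1\cdots g_k$, the broken geodesic through
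$y,\,g_1y,\,g_1g_2y,\dots$ satisfies (H4). Applying this to powers of a cyclically
reduced word proves (a).

Let $Y\subset L$ be the closed convex hull of $Ay$. Since $L$ is a plane, the
triangles with vertices in $Ay$ have dense union in $Y$. Thus each point of $Y$ is
within $O(1)$ of a segment joining two points of $Ay$. By (H4) and (H3) it is within
$O(1)$ of some $a[y,o_j]$. On that segment $aR_ja^{-1}$ has displacement at most $m$.
\end{proof}

\begin{prop}\label{pair}
There is an absolute constant $r_0$ such that every full group generated by three
complex reflections is generated by minimal complex reflections $R_1$, $R_2$, $R_3$
with $m(R_1,R_2)<r_0$.
\end{prop}

\begin{proof}
Replacing generators by suitable powers makes them minimal. Among all generating
triples of minimal complex reflections, choose one for which $m=m(R_1,R_2)$ is within
$1$ of its infimum. We may suppose $m>\max(m_0,K_1)$.

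Apply Lemma~\ref{one} to $A=\langle R_1,R_2\rangle$, to $R_3$, and to the set $Y$ of
Lemma~\ref{far}. If the second alternative holds, then by Lemma~\ref{far}(a) the
element $g$ is conjugate in $A$ to a power of $R_1$ or $R_2$. So in either case there
are $a\in A$ and $j\in\{1,2\}$ such that $R=aR_ja^{-1}$ satisfies
$$
|R|_x\le m+O(1),\qquad |R_3|_x\le K_1 .
$$
Move $x$ a distance $m/4$ towards the mirror of $R$, stopping if it reaches the
mirror. By \eqref{disp} the displacement of $R$ becomes at most $m/2+O(1)$. The
displacement of $R_3$ grows by at most $m/2$. The triple
$(aR_1a^{-1},aR_2a^{-1},R_3)$ generates the group and may be reordered. Therefore
$m-1\le m/2+O(1)$, and so $m=O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{triangles}}
Let $S_j$ be the minimal generator of $\langle R_j\rangle$. By Lemma~\ref{far}(a),
$m(S_i,S_j)<m_0$ for $i\ne j$. So the three convex sets $\{x:|S_j|_x\le m_0\}$ meet
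in pairs. A triangle with a vertex in each pairwise intersection has one side in
each set. By (H3) some point is within $\delta$ of all three sides, and there each
$S_j$ has displacement at most $m_0+2\delta$. Proposition~\ref{margulis} now bounds
$d(\Lambda)$, and Lemma~\ref{finite}(d) completes the proof.\qed

\section{Bounding the degree}\label{sec degree}

Theorem~\ref{degree} follows from Proposition~\ref{margulis} and the next result.

\begin{prop}\label{nonelem}
There is an absolute constant $r_1$ such that every full group generated by three
complex reflections has a non-elementary $r_1$-small subgroup.
\end{prop}

\subsection{Elementary subgroups}

\begin{lem}\label{cores}
Let $E$ and $E'$ be elementary $r$-small subgroups of a discrete group.
\begin{enumerate}
\item[(a)] If $E$ is not parabolic, then at each point of a core it is generated by
elements of displacement at most $2r$.
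\item[(b)] Either $E\cap E'$ fixes a complex geodesic pointwise, or
$\langle E,E'\rangle$ is $(2r+2)$-small.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is clear if $E$ is finite. If $E$ is axial, then by (H1) its generators move
some point $y$ of the axis by at most $r$. The orbit $Ey$ is unbounded in both
directions and has no gap longer than $r$. Now conjugate the generators.

(b) If cores of $E$ and $E'$ can be chosen at positive distance, then $E\cap E'$
fixes the bridge, and so it fixes a complex geodesic. Suppose they cannot. If neither
group is parabolic, use (a) at two points of the cores within distance $1$. Suppose
one group is parabolic, with fixed point $\xi$. Shrinking its horoball does not
separate the cores, so $\xi$ lies in the closure of the other core. Thus the other
group is also parabolic with fixed point $\xi$. Far along a ray towards $\xi$, the
finitely many generators of both groups have displacement less than $1$.
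\end{proof}

\subsection{Proof of Proposition~\ref{nonelem}}
Put $r=\max(2r_0,K_1)$, $r'=2r+4K+2$ and $r_1=4r'+6$. Suppose that every $r_1$-small
subgroup of $\Gamma$ is elementary. In particular, $\Gamma$ is not $r_1$-small.

Choose generators as in Proposition~\ref{pair}, and let $Y$ be a core of the
elementary group $A=\langle R_1,R_2\rangle$. If $A$ is parabolic, then $R_3$ does not
fix its fixed point. In that case take the horoball $Y$ so small that $R_3$ moves
every point within $K_1$ of $Y$ by more than $K_1$.

Apply Lemma~\ref{one}. If $\rho(x,Y)\le K_1$, then $A$ is not parabolic, and
Lemma~\ref{cores}(a) shows that $\Gamma$ is $(2r_0+2K_1)$-small. This is excluded.
So there is a non-trivial $g\in A$ with $|g|_x\le K_1$. Lemma~\ref{cores}(b), applied
to $A$ and $\langle g,R_3\rangle$, shows that $g$ is a complex reflection.

Let $N$ be the mirror of $g$, and let $P$ be the pointwise stabiliser of $N$ in
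$\Gamma$. Put
$$
G_1=\langle A,P\rangle,\qquad G_2=\langle P,R_3\rangle .
$$
By \eqref{disp}, the minimal generator of $P$ moves $x$ by at most $K_1$. So $G_2$ is
$r$-small. If $A$ is not parabolic, then $N$ meets $Y$, and $G_1$ is $r$-small by
Lemma~\ref{cores}(a). If $A$ is parabolic, then $N$ passes through its fixed point,
and again $G_1$ is $r$-small. Thus both groups are elementary. Together they generate
$\Gamma$, so neither is equal to $P$.

Choose a core $Y_i$ of $G_i$ such that each point of $Y_i\cap N$ is moved at most
$2r$ by some element of $G_i\setminus P$. This holds by Lemma~\ref{cores}(a), or by
shrinking the horoball. Consider the closed sets
$$
Z_i=\{z\in N:\ |h|_z\le r'\text{ for some }h\in G_i\setminus P\}.
$$
We claim that they meet. If $\rho(Y_1,Y_2)\le2K$, then projecting to $N$ gives points
of $Y_1\cap N$ and $Y_2\cap N$ within $2K+1$ of each other. Both points lie in
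$Z_1\cap Z_2$. Otherwise the bridge between $Y_1$ and $Y_2$ lies in $N$, because $P$
fixes it. Its points within $K$ of $Y_i$ lie in $Z_i$, and its remaining points lie
in $Z_1\cup Z_2$ by Lemma~\ref{bridge}. The claim follows since the bridge is
connected.

Hence there are $h_i\in G_i\setminus P$ for which $E=\langle P,h_1,h_2\rangle$ is
$r'$-small. The group $\langle P,h_i\rangle$ fixes no complex geodesic pointwise. By
Lemma~\ref{cores}(b), both $\langle G_1,E\rangle$ and $\langle G_2,E\rangle$ are
$(2r'+2)$-small, and so they are elementary. Their intersection contains $E$. One
more application of the lemma shows that $\Gamma$ is $(4r'+6)$-small, which is a
contradiction.\qed

\section{The case of bounded degree}\label{sec bounded}

Theorem~\ref{main} follows from Theorem~\ref{degree}, Lemma~\ref{finite}(d) and the
next result.

\begin{prop}\label{triple}
For each $d$ there is $r$ with the following property. Let $\Gamma$ be a full group
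generated by three complex reflections and contained in a lattice $\Lambda$ with
$d(\Lambda)\le d$. Then $\Gamma$ is generated by three complex reflections with
displacement at most $r$ at a common point.
\end{prop}

In this section \emph{bounded} means bounded in terms of $d$. Choose generators as in
Proposition~\ref{pair}, with mirrors $M_1$, $M_2$, $M_3$. These are distinct, since
two complex reflections have a common fixed point in $\mathbb{CP}^2$ and so cannot
generate a full group. By Lemma~\ref{finite}(c) we may conjugate so that $(R_1,R_2)$
is one of finitely many fixed pairs. Thus any quantity depending only on
$A=\langle R_1,R_2\rangle$ is bounded. We are free to replace $R_3$ by a conjugate
under $A$. Our aim is to prove:
\begin{enumerate}
\item[$(*)$] After such a replacement, $R_1$, $R_2$ and $R_3$ have bounded
displacement at a common point.
\end{enumerate}

When $M_1$ and $M_2$ are ultraparallel, we write $L$ for their common perpendicular
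complex geodesic, and $H\subset L$ for the convex hull of the limit set of $A$. Then
$A$ acts on $L$, with finite kernel, as a finitely generated Fuchsian group. So $H/A$
is the union of a compact set and finitely many cusps.

\subsection{Technical lemmas}

\begin{lem}\label{cusp}
Suppose $M_1$ and $M_2$ are ultraparallel, and $R_3$ has bounded displacement at a
point $x$. Then $(*)$ holds in each of the following cases:
\begin{enumerate}
\item[(a)] some parabolic element $g\in A$ has bounded displacement at $x$;
\item[(b)] $x$ is at bounded distance from $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After conjugating by $A$, the fixed point $\xi\in\partial L$ of $g$ is one of
finitely many points. Fix horospherical coordinates at $\xi$ with $L=\{\zeta=0\}$.
The element $g$ acts on the $\zeta$-plane as a rotation of order dividing $12$, so
$g^{12}$ is a vertical translation. Let $T$ generate the group of vertical
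translations in $A$. Then $|T|_x\le|g^{12}|_x$ is bounded. Let $s$ be given by
Lemma~\ref{shimizu}.

There is an $R_3$-invariant complex geodesic $L'=\{\zeta=\zeta'\}$. If $R_3$ fixes
$\xi$, take $L'=M_3$. Otherwise take the complex geodesic through $\xi$ and $R_3\xi$.
We first show that $\zeta'$ is bounded. Write $\Gamma_L$, $\Gamma_{L'}$, $\Gamma_\xi$
for the stabilisers in $\Gamma$, and put
$$
P=\langle\Gamma_L\cap\Gamma_\xi,\ \Gamma_{L'}\cap\Gamma_\xi\rangle .
$$
The group $P$ acts on the $\zeta$-plane as a discrete group generated by rotations of
order at most $6$ about $0$ and $\zeta'$. If $\zeta'\ne0$, there are finitely many
such groups up to similarity. So distinct points $\zeta_i$ in the orbit of
$\{0,\zeta'\}$ are at least $c|\zeta'|$ apart, for an absolute constant $c>0$.

Let $G_i$ be the stabiliser in $\Gamma$ of $\{\zeta=\zeta_i\}$, and let
$X_i=\{|\zeta-\zeta_i|\le s\}$. The $G_i$ generate $\Gamma$, they are permuted by
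$P$, and $G_i\cap\Gamma_\xi\subset P$. By Lemma~\ref{shimizu}, each
$\gamma\in G_i\setminus P$ maps $X\setminus X_i$ into $X_i$. If $c|\zeta'|>2s$, then
Lemma~\ref{pingpong} shows that $\Gamma$ is not full. Hence $|\zeta'|\le2s/c$.

Next we find a point of $L'$, with height bounded above and away from zero, at which
$R_3$ has bounded displacement. This is trivial if $L'=M_3$. Otherwise let $x'$ be
the projection of $x$ to $L'$. Both $T$ and $R_3$ preserve $L'$, so they have bounded
displacement at $x'$. The bound for $T$ keeps the height of $x'$ away from zero. The
bound for $R_3$ bounds the height from above, since by Lemma~\ref{shimizu} $R_3$ maps
$\{u>s^2\}$ into $\{u\le s^2\}$. A power of $T$ now moves our point into a fixed
compact set. This proves $(*)$.

(b) If the projection of $x$ to $H$ lies over the compact part of $H/A$, then $(*)$
is clear. If it lies over a cusp, then (a) applies.
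\end{proof}

\begin{lem}\label{mirror}
If $R_3$ and some complex reflection $g\in A$ have bounded displacement at a common
point, then $(*)$ holds.
\end{lem}

\begin{proof}
The group $A$ has finitely many conjugacy classes of elements of finite order. So we
may suppose that the mirror $N$ of $g$ is one of finitely many complex geodesics. If
$N=M_3$, then $(*)$ is clear, so suppose not. Let $P$ be the pointwise stabiliser of
$N$ in $\Gamma$. It has bounded order. Put $G_1=\langle A,P\rangle$ and
$G_2=\langle P,R_3\rangle$. There are finitely many possibilities for $(G_1,N)$. By
\eqref{disp} and Lemma~\ref{finite}(c), there are finitely many for $(P,R_3)$ up to
conjugacy.

For each possibility we fix a $G_i$-invariant convex set $Y_i$. According as $N$ and
$M_3$ intersect, are asymptotic or are ultraparallel, let $Y_2$ be their common
point, a horoball at their common boundary point, or their common perpendicular.
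Define $Y_1$ in the same way from $M_1$ and $M_2$, except that $Y_1=H$ if $N=L$. Then
$P$ preserves $Y_1$. In the first two cases this is because $N$ passes through the
common fixed point of $A$. In the third, $g$ preserves $L$, so $N$ is perpendicular
or equal to $L$.

We claim there is a bounded $\ell_0$ such that no element of $G_i\setminus P$ has
displacement at most $K$ at a point $z\in N$ with $\rho(z,Y_i)\ge\ell_0$. It suffices
to treat one configuration at a time. Suppose that $h_j\in G_i\setminus P$ and
$z_j\in N$ satisfy $|h_j|_{z_j}\le K$ and $\rho(z_j,Y_i)\to\infty$. Let $y_j$ and
$y_j'$ be the projections of $z_j$ to $Y_i$ and to its closed $1$-neighbourhood. Both
points are fixed by $P$, so they lie in $N$. By (H1) the displacements of $h_j$ at
$y_j$ and $y'_j$ tend to zero.

The point $y_j$ lies on the boundary of $Y_i\cap N$ in $N$. This boundary is a point,
a horocycle, or the boundary of $H$. In the last two cases it is compact modulo,
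respectively, vertical translations or $A$. These groups preserve $N$ and $Y_i$ and
normalise $G_i$ and $P$. So we may assume that $y_j$ and $y'_j$ converge. By
discreteness, a subsequence of the $h_j$ is then constant. Its value fixes two
distinct points of $N$, so it lies in $P$. This contradiction proves the claim.

If $\rho(Y_1,Y_2)>2\max(\ell_0,K)$, then the bridge lies in $N$, and its midpoint
contradicts Lemma~\ref{bridge}. So $\rho(Y_1,Y_2)$ is bounded. Projecting to $N$, we
see that $Y_1\cap N$ and $Y_2\cap N$ are at bounded distance. Now $Y_2\cap N$ is a
point or a horodisc, and $R_3$ has bounded displacement on it. Hence $R_3$ has
bounded displacement at a point of $Y_1\cap N$. If this set is a point or a horodisc,
then $R_1$ and $R_2$ have bounded displacement on it, and $(*)$ holds. If it is $H$,
use Lemma~\ref{cusp}(b).
\end{proof}

\begin{lem}\label{asymptotic}
Suppose $M_1$ and $M_2$ are asymptotic at $\xi$. If $R_3$ and some parabolic element
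$g\in A$ have bounded displacement at a point $x$, then $(*)$ holds.
\end{lem}

\begin{proof}
Suppose first that $R_1$ and $R_2$ are not both involutions. Then $A$ contains
elements acting on the $\zeta$-plane as independent translations. Their commutator is
a non-trivial vertical translation. So $A$ acts cocompactly on the horosphere
$\{u=1\}$. By discreteness, there is a positive lower bound for the displacement of
parabolic elements of $A$ on this horosphere. By (H1), $x$ is at bounded distance
from the horoball $\{u\ge1\}$. Modulo $A$, each point of the horoball lies vertically
above a fixed compact subset of $\{u=1\}$. At such points $R_1$ and $R_2$ have
bounded displacement, so $(*)$ holds.

Now suppose that both are involutions. Choose unit polar vectors $\mathbf n_0$ and
$\mathbf n_1$ for them with $\langle\mathbf n_0,\mathbf n_1\rangle=1$. Then
$\mathbf w=\mathbf n_1-\mathbf n_0$ is a lift of $\xi$. The complex reflections in
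$A$ are
$$
I_j(\mathbf z)=\mathbf z-2\langle\mathbf z,\mathbf n_j\rangle\mathbf n_j,
\qquad \mathbf n_j=\mathbf n_0+j\mathbf w,\quad j\in\mathbb Z .
$$
The other elements are the powers $h^j=I_jI_0$ of the unipotent map $h=I_1I_0$.
Writing $\alpha=\langle\mathbf z,\mathbf n_0\rangle$ and
$\beta=\langle\mathbf z,\mathbf w\rangle$, we have
\begin{equation}\label{unip}
\langle h^j\mathbf z,\mathbf z\rangle=\langle I_0\mathbf z,I_j\mathbf z\rangle
=\langle\mathbf z,\mathbf z\rangle-2j^2|\beta|^2
+4ij\operatorname{Im}(\alpha\bar\beta).
\end{equation}
If $\mathbf z$ lifts $x$, the modulus of this expression increases with $|j|$. So
$|h|_x\le|g|_x$ is bounded.

Now let $\mathbf z$ be a unit polar vector of $R_3$, and let $t$ be the rotation
factor of $R_3$. Then $\beta\ne0$, because $R_3$ does not fix $\xi$. A lift of
$h^jR_3$ has trace $3+(t-1)\langle h^j\mathbf z,\mathbf z\rangle$. By \eqref{unip},
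the squared modulus of this trace is a quartic in $j$ with leading coefficient
$4|t-1|^2|\beta|^4$. By Lemma~\ref{finite}, $t$ and the values of the quartic at
$j=0,\dots,4$ lie in a finite set. Hence $|\beta|$ lies in a finite set of positive
numbers, and the value at $j=1$ bounds $\operatorname{Im}(\alpha\bar\beta)$. For some
integer $j$ we therefore have the bound
$$
|\langle\mathbf z,\mathbf n_j\rangle|=|\alpha+j\beta|
\le\frac{|\beta|}2+\frac{|\operatorname{Im}(\alpha\bar\beta)|}{|\beta|}.
$$
So $M_3$ is at bounded distance from the mirror of $I_j$, and Lemma~\ref{mirror}
applies.
\end{proof}

\subsection{Proof of Proposition~\ref{triple}}
Define an $A$-invariant convex set $Y$ as follows. If $M_1$ and $M_2$ intersect, let
$Y$ be their common point. If they are ultraparallel, let $Y=H$. If they are
asymptotic, let $Y$ be a horoball so small that $R_3$ moves every point within $K_1$
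of $Y$ by more than $K_1$. Let $x$ be the point given by Lemma~\ref{one}.

In the first two cases $(*)$ holds whenever $\rho(x,Y)$ is bounded, either trivially
or by Lemma~\ref{cusp}(b). In the third case $\rho(x,Y)>K_1$. So we may suppose that
$|g|_x\le K_1$ for some non-trivial $g\in A$. There are four possibilities.
\begin{enumerate}
\item[(1)] $g$ is a complex reflection. Then Lemma~\ref{mirror} applies.
\item[(2)] $g$ is parabolic. Then Lemma~\ref{cusp}(a) or Lemma~\ref{asymptotic}
applies.
\item[(3)] $g$ is loxodromic. Then $Y=H$ contains its axis. By
Lemma~\ref{finite}(b) and (H1), $x$ is at bounded distance from this axis.
\item[(4)] $g$ is elliptic with a single fixed point. Then $g$ fixes no boundary
point, so $M_1$ and $M_2$ are not asymptotic. The fixed point lies in $Y$ and is the
circumcentre of $\langle g\rangle x$. Since $g$ has bounded order, $\rho(x,Y)$ is
bounded.
\end{enumerate}
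In every case $(*)$ holds. This proves Proposition~\ref{triple}, and with it
Theorem~\ref{main}.\qed

\section{The case of four reflections}\label{sec four}

We now prove Theorem~\ref{four}. Give five marked points $x_1,x_2,x_3,y,z$ on the
sphere the weights $\mu=(4,4,4,5,7)/12$. For a pair of marked points $a,b$, let
$T_{ab}$ be a Dehn twist about a curve enclosing just $a$ and $b$. Put
$k_{ab}=(1-\mu_a-\mu_b)^{-1}$, so that
$$
k_{x_ix_j}=3,\qquad k_{x_iy}=4,\qquad k_{x_iz}=12,\qquad k_{yz}=\infty .
$$
By Deligne and Mostow \cite{dm}, hypergeometric monodromy maps the pure mapping class
group onto a non-arithmetic lattice in $\PU$. The quotient orbifold is the moduli
space of $\mu$-stable configurations, with order $k_{ab}$ along the divisor $a=b$.
So, for finite $k_{ab}$, the twist $T_{ab}$ maps to a complex reflection of order
$k_{ab}$, and the elements $T_{ab}^{k_{ab}}$ normally generate the kernel.

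The monodromy extends to the group $G$ of mapping classes that may permute the $x_i$
\cite{mos2}. Half twists exchanging two of the $x_i$ map to complex reflections of
order $6$. The image is Mostow's lattice $\Lambda=\Gamma(6,1/6)$; its trace field is
$\mathbb Q(\sqrt3)$, so $\nu(\Lambda)=1$. The kernel is unchanged, because the
permutations act faithfully on the moduli space.

Forgetting $y$ gives the Birman exact sequence
$$
1\longrightarrow\pi_1\bigl(S^2\setminus\{x_1,x_2,x_3,z\},\,y\bigr)
\longrightarrow G\longrightarrow
\langle s_1,s_2\mid s_1s_2s_1=s_2s_1s_2,\ (s_1s_2)^3\rangle\longrightarrow1 .
$$
The subgroup on the left is generated by twists $T_{x_1y}$, $T_{x_2y}$, $T_{x_3y}$
along a standard system of arcs from $y$. Let $U_1,U_2,U_3\in\Lambda$ be their
images. They generate a normal subgroup $F$ of $\Lambda$. Let $S\in\Lambda$ be the
image of the standard half twist exchanging $x_1$ and $x_2$, which lifts $s_1$. Then
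$U_2=S^{\pm1}U_1S^{\mp1}$.

When $y$ is forgotten, $T_{x_ix_j}^3$ becomes a conjugate of $s_1^6$, the element
$T_{x_iy}^4$ becomes trivial, and $T_{x_iz}^{12}$ becomes a conjugate of $s_1^{24}$.
Therefore
$$
\Lambda/F=\langle s_1,s_2\mid s_1s_2s_1=s_2s_1s_2,\ (s_1s_2)^3,\ s_1^6\rangle .
$$
This is the Euclidean $(2,3,6)$ rotation group. With $\eta=e^{i\pi/3}$, it consists
of the maps $w\mapsto\eta^jw+b$ with $b\in\mathbb Z[\eta]$. The generators $s_1$ and
$s_2$ are the rotations through $\pi/3$ about $0$ and $1$.

The rotation through $\pi/3$ about the integer $m$ is conjugate to $s_1$, so it is
the image of a conjugate $S_m$ of $S$. Together with $s_1$ it generates the maps
$w\mapsto\eta^jw+b$ with $b\in m\mathbb Z[\eta]$. These form a subgroup of index
$m^2$. Its preimage in $\Lambda$ is
$$
\langle U_1,U_2,U_3,S,S_m\rangle=\langle U_1,U_3,S,S_m\rangle .
$$
This proves Theorem~\ref{four}. These lattices have distinct covolumes, so no two of
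them are conjugate.\qed

\section{Tool use}

This paper was written by an AI model. No proof depends on a computer calculation.

\end{document}
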